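# Three Spin-Polarized Fermions beyond the Scattering Hypervolume: All Orders and the First Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three identical spin-polarized fermions colliding at zero energy through finite-range potentials. Wang and Tan expanded the wave function formally to order $B^{-6}$ in the hyperradius $B$, where the scattering hypervolume $D_F$ appears. We find a recursion that generates their two expansions to all orders, and we prove that the expansions are asymptotic when there is no two-body bound state. We evaluate four further orders explicitly. The first logarithm appears at order $B^{-10}$, together with a second hypervolume of dimension length to the twelfth power. We then calculate the leading logarithm in the interaction energy of three fermions with arbitrary small momenta, and in the thermodynamics of the dilute gas. The ground state energy per particle contains the universal term $0.0952\,\epsilon_F(a_pk_F^3)^4\ln(k_Fr_e)$, where $a_p$ is the $p$-wave scattering volume and $r_e$ is the range. Its coefficient is obtained in closed form.

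## I. INTRODUCTION

Two slow fermions in the same spin state interact mainly through the $p$-wave scattering volume $a_p$. Three such fermions require a further parameter, the scattering hypervolume $D_F$. Wang and Tan [1] defined it by adapting a method developed for bosons [2]. They expanded the zero-energy wave function to order $B^{-6}$ when all three particles are far apart (the 111 expansion), and to order $R^{-7}$ when one particle is at a large distance $R$ from the other two (the 21 expansion).

The method has since been applied to fermions in lower dimensions [3], to two-component fermions [4], and to bosons with angular momentum $L=2$ [5]. These expansions are also formal, and they stop at the order of the first three-body parameter.

When $s$-wave scattering is allowed, the expansions contain logarithms [2,4,5]. Such logarithms give rise to Wu's term in the energy of the Bose gas [6], and to its analog for fermions with at least three components [7,8]. The Pauli principle removes that term when there are fewer components [9]. For the spin-polarized gas, the terms through second order in $a_p$ [10,11] and the term linear in $D_F$ [1] are known, and rigorous bounds are available at the lowest orders [12]. All these terms are powers of the Fermi wave number $k_F$.

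Does a logarithm appear for spin-polarized fermions, and with what coefficient? We show that the first one in the ground state energy of $N$ fermions is

$$
\frac{E_{\log}}{N\epsilon_F}=\frac{32\,(275870\sqrt3-140763\pi)}{385875\,\pi^3}\,(a_pk_F^3)^4\ln(k_Fr_e),\tag{1}
$$

where $\epsilon_F$ is the Fermi energy. To our knowledge this term has not been calculated before.

In Section II we derive the 111 and 21 expansions to all orders, state when they are provably valid, and evaluate them to orders $B^{-10}$ and $R^{-11}$.

In Section III we calculate the logarithmic energy shifts of three fermions and of the gas. That section uses standard low-energy perturbation theory. We do not claim rigorous error bounds for the many-body energy.

## II. ASYMPTOTICS OF THE THREE-BODY WAVE FUNCTION

We set $\hbar$ and the fermion mass $M_F$ to 1 unless they are shown. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, let

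$$
\mathbf s_i=\mathbf r_j-\mathbf r_k,\qquad \mathbf R_i=\mathbf r_i-\tfrac12(\mathbf r_j+\mathbf r_k),\qquad B^2=R_i^2+\tfrac34s_i^2,
$$

and let $\sin\theta_i=R_i/B$ and $c_i=\hat{\mathbf s}_i\cdot\hat{\mathbf R}_i$. We omit the index when $i=1$. The zero-energy Schrödinger equation is

$$
H\Psi\equiv\Big[-\nabla_{\mathbf s}^2-\tfrac34\nabla_{\mathbf R}^2+\sum_iV(s_i)+V_{123}(s_1,s_2,s_3)\Big]\Psi=0.\tag{2}
$$

Here $V$ vanishes at $s>r_e$, and $V_{123}$ is symmetric and vanishes if any $s_i>r_e$.

As in Ref. [1], we study the antisymmetric solution of slowest growth. It has $L=1$ and even parity, so

$$
\Psi=A_M\,\Phi(s_1,s_2,s_3),\qquad \mathbf A=\mathbf s\times\mathbf R,\tag{3}
$$

where $A_M$ is a spherical component of $\mathbf A$ and $\Phi$ is symmetric. We will use the constants

$$
\eta=\sqrt3/\pi,\qquad \omega=8-9\eta .
$$

### A. Two-body special functions

Let $P_l$ be the Legendre polynomial, with $l$ odd. The function $A_MP_l'(c)$ has angular momentum $l$ in both $\mathbf s$ and $\mathbf R$. On the part of $\Phi$ proportional to $P_l'(c)$, the kinetic energy therefore acts as $-\mathsf L_s-\frac34\mathsf L_R$, where

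$$
\mathsf L_r=\partial_r^2+\frac4r\partial_r-\frac{(l-1)(l+2)}{r^2}.
$$

Let $\phi_l(s;k^2)$ be the regular solution of $(-\mathsf L_s+V)\phi_l=k^2\phi_l$. We normalize it at $s>r_e$ by

$$
\begin{aligned}
\phi_l&=\frac{(2l+1)!!}{k^ls}\big[j_l(ks)-\tan\delta_l\;y_l(ks)\big]\\
&=s^{l-1}\big[1+O(k^2s^2)\big]-\alpha_l(k^2)\,s^{-l-2}\big[1+O(k^2s^2)\big].
\end{aligned}\tag{4}
$$

The effective range expansion $k^{2l+1}\cot\delta_l=-1/a_l+r_lk^2/2+\cdots$ gives

$$
\alpha_l(k^2)=(2l+1)!!\,(2l-1)!!\,\big(a_l+\tfrac12a_l^2r_lk^2+\cdots\big).
$$

Both $\phi_l$ and $\alpha_l$ are power series in $k^2$. We write $p$ and $f$ for $l=1$ and $3$.

### B. 111 expansion and 21 expansion to all orders

We write the 111 expansion as

$$
\Phi\sim\sum_{d\ge0}\Phi_d,\qquad\Phi_0=1,\tag{5}
$$

where $\Phi_d$ scales as $B^{-d}$ up to logarithms. It contributes to $\Psi$ at order $B^{2-d}$, and it satisfies the free equation wherever all $s_i\neq0$.

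Expand Eq. (5) at $s\ll R$. Let $u_l(R)$ and $w_l(R)$ be the coefficients of $s^{l-1}P_l'(c)$ and $s^{-l-2}P_l'(c)$, respectively. The free equation fixes all other powers of $s$. They form the two Bessel series of Eq. (4), with $k^2$ replaced by $\mathcal D_l=\frac34\mathsf L_R$.

Since $\mathcal D_l$ commutes with $-\mathsf L_s+V$, the series

$$
\Phi\sim\sum_{l\ \mathrm{odd}}P_l'(c)\,\phi_l(s;\mathcal D_l)\,u_l(R)\tag{6}
$$

solves Eq. (2) order by order in $1/R$ at fixed $s$. This is the 21 expansion. It agrees with Eq. (5) at $r_e<s\ll R$ if and only if

$$
w_l=-\alpha_l(\mathcal D_l)\,u_l.\tag{7}
$$

To solve Eq. (7) we use the standard hypergeometric solutions of the free equation [5,13], normalized as

$$
\begin{aligned}
\chi_{l,d}={}&\Big(\frac{\sqrt3}{2}\Big)^{2l+1}\frac{\Gamma(l-1+\frac d2)\,\Gamma(l+3-\frac d2)}{\Gamma(l+\frac12)\,\Gamma(l+\frac32)}\,\frac{(sR)^{l-1}P_l'(c)}{B^{2l+d-2}}\\
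&\times{}_2F_1\big(l-1+\tfrac d2,\;l+3-\tfrac d2;\;l+\tfrac32;\;\sin^2\theta\big).
\end{aligned}\tag{8}
$$

This function is regular except at $s=0$. By the connection formula for ${}_2F_1$, it behaves there as $s^{-l-2}R^{l+2-d}P_l'(c)$. For $d>0$ its only poles are simple ones at $d=2l+6,\,2l+8,\dots$.

The term $\Phi_{d'}$ contributes $R^{1-l-d'}$ to $u_l$. The $k^{2j}$ term of $\alpha_l$ turns this into a contribution to $w_l$ belonging to $\Phi_d$, with

$$
d=d'+2l+1+2j.\tag{9}
$$

So the lower orders determine the order-$d$ part of $w_l$. We write this part as $R^{l+2-d}\,p_{l,d}\big(\ln\frac Rb\big)$, where $p_{l,d}$ is a polynomial and $b$ is an arbitrary length. Then

$$
\Phi_d=\sum_{i=1}^3\sum_l\Big[p_{l,d}(-\partial_\epsilon)\,b^{\epsilon}\chi_{l,d+\epsilon}(\mathbf s_i,\mathbf R_i)\Big]_{\epsilon^0}+\frac{h_d}{B^{2d-8}}.\tag{10}
$$

The sum over $l$ is finite, and the subscript $\epsilon^0$ selects the constant term of the Laurent series. The first term has the required $w_l$ because $(-\partial_\epsilon)^j(b/R)^\epsilon=\ln^j(R/b)$ at $\epsilon=0$.

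The last term is the general solution with no pair singularity. Here $h_d$ is a symmetric polynomial in $s_1^2,s_2^2,s_3^2$, homogeneous of degree $d-8$ in the distances, such that $A_Mh_d$ is harmonic.

Symmetric polynomials have generators of degrees 2, 4 and 6, and the harmonic condition removes the powers of $B^2$. Hence the number of new three-body parameters in $\Phi_d$ equals the number of solutions of

$$
4n_1+6n_2=d-8
$$

in nonnegative integers. The first two parameters are defined by

$$
h_8=-\frac{9\sqrt3D_F}{4\pi^3},\qquad h_{12}=-\frac{9\sqrt3D_F'}{4\pi^3}\,(2B^4-9A^2).\tag{11}
$$

Here $D_F$ is the hypervolume of Ref. [1], and $D_F'$ has dimension $[\text{length}]^{12}$.

In Appendix B we prove the following statement.

*Let $V$ and $V_{123}$ be real and bounded, and suppose that $V$ has no odd-parity bound state of energy $\le0$. Let $\Psi$ solve Eqs. (2) and (3), with $\Psi-A_M=O(B^{2-\varepsilon})$ for some $\varepsilon>0$. Then there are unique $h_d$ for which Eqs. (5) and (6) are asymptotic expansions. More precisely, for every $n$, sufficiently long truncations give $\Psi$ with error $O(B^{-n})$. The error is uniform in $\min_is_i\ge\sqrt{r_eB}$ for Eq. (5), and in $s\le2\sqrt{r_eB}$ for Eq. (6). If $V,V_{123}\ge0$, such a solution exists and is unique.*

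### C. Explicit expansions and the first logarithm

We carry out the recursion in Appendix A. The 111 expansion is

$$
\begin{aligned}
\Phi={}&1-\frac{9\sqrt3D_F}{4\pi^3B^8}+\sum_i\bigg\{-\frac{3a_p}{s_i^3}+\frac{36a_p^2}{\pi}\,\frac{\theta_i-\frac14\sin4\theta_i}{R_i^3s_i^3}\\
&+36\,\omega a_p^3\,\frac{35-84\sin^2\theta_i+48\sin^4\theta_i}{s_i^3B^6}\\
&+\frac{4725\,a_pa_f}{\pi}P_3'(c_i)\,\frac{\theta_i-\frac38\sin4\theta_i+\frac3{40}\sin8\theta_i-\frac1{120}\sin12\theta_i}{R_i^5s_i^5}\\
&+3a_p\xi\,\frac{105-504\sin^2\theta_i+720\sin^4\theta_i-320\sin^6\theta_i}{s_i^3B^8}
-\frac{7344\,\omega a_p^4}{\pi}\frac{g(\theta_i)}{R_i^3s_i^3B^6}\bigg\}\\
&-\Big[\frac{9\sqrt3D_F'}{4\pi^3}+264384\,\eta\omega a_p^4\ln\frac Bb\Big]\frac{2B^4-9A^2}{B^{16}}+O(B^{-13}),
\end{aligned}\tag{12}
$$

where

$$
\xi=\frac{9\sqrt3D_F}{4\pi^3}-81\omega a_p^3r_p,
$$

$$
g(\theta)=\tfrac12\sin2\theta\cos8\theta-\theta\,(4\sin2\theta\sin8\theta+\cos2\theta\cos8\theta).
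$$

The first line of Eq. (12) is the result of Ref. [1].

The 21 expansion is Eq. (6) with the following amplitudes, up to $O(R^{-13})$:

$$
\begin{aligned}
u_1={}&1-\frac{6a_p}{R^3}+\frac{12\omega a_p^2}{R^6}-\frac{9\sqrt3D_F}{4\pi^3R^8}+\frac{1224\,\omega a_p^3}{R^9}+\frac{15120(20-27\eta)a_pa_f}{R^{10}}+\frac{114a_p\xi}{R^{11}}\\
&-\frac1{R^{12}}\Big[\frac{9\sqrt3D_F'}{2\pi^3}+3672\,\omega a_p^4\Big(144\eta\ln\frac Rb+\frac{52}3-51\eta\Big)\Big],\\
u_3={}&-\frac{3a_p}{2R^5}+\frac{48(16-27\eta)a_p^2}{5R^8}-\frac{414\,\omega a_p^3}{5R^{11}}+\frac{1080(1120-1917\eta)a_pa_f}{R^{12}},\\
u_5={}&-\frac{3a_p}{8R^7}+\frac{2304(5-9\eta)a_p^2}{35R^{10}},\\
u_7={}&-\frac{3a_p}{32R^9}+\frac{384(9520-17253\eta)a_p^2}{5005R^{12}},\qquad u_9=-\frac{3a_p}{128R^{11}}.
\end{aligned}\tag{13}
$$

Because $\Psi$ does not depend on $b$, the second hypervolume must satisfy

$$
\frac{dD_F'}{d\ln b}=117504\,\pi\,(8\pi-9\sqrt3)\,a_p^4.\tag{14}
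$$

The higher powers of $\ln B$ can also be bounded. Their exponent rises by one only at a pole of $\chi_{l,d}$, which requires even $d$. By Eq. (9), going from one even order to another takes at least two steps, each of size at least 3. There is no logarithm below $d=12$. Hence, for $d\ge12$, the exponent of $\ln B$ in $\Phi_d$ is at most $\lfloor d/6\rfloor-1$.

## III. ENERGY SHIFTS AND THERMODYNAMIC PROPERTIES

### A. Three fermions in a periodic box

Consider three fermions with momenta $\mathbf k_1,\mathbf k_2,\mathbf k_3$ in a volume $\Omega$, with typical relative momentum $k\ll1/r_e$. Let $\mathcal E$ be the diagonal matrix element of their effective interaction. For a nondegenerate level it is the energy shift.

The quantity $\mathcal E$ has a multiple-scattering expansion. Its vertices are the Taylor coefficients of the $\alpha_l$ and the three-body parameters. A factor $\ln r_e$ comes from configurations with $r_e\ll B\ll1/k$, where the external waves can be Taylor expanded.

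The coefficient of the leading logarithm is therefore a polynomial in the momenta. By parity its degree is even. The length dimensions of the vertices add up to this degree plus 4.

Two-body vertices have odd dimension, at least 3. Three-body vertices have even dimension, at least 8. So a logarithm requires an even number of two-body vertices. A connected term with only two such vertices has no momentum integral, and $a_p^2D_F$ already has dimension 14. The lowest candidate is $a_p^4$, of dimension 12.

To calculate it we use an integral equation for the pair amplitude, as in the $s$-wave theory of Ref. [14]. Near $s=0$,

$$
\Psi=\mathbf s\cdot\big[\mathbf w(\mathbf R)/s^3+\cdots+\mathbf u(\mathbf R)+\cdots\big],\qquad\mathbf w=-3a_p\mathbf u .
$$

The singular term is a source $4\pi\mathbf w\cdot\nabla\delta(\mathbf s)$ for each pair. It follows that

$$
\mathbf u=\mathbf u^{(0)}+\mathcal M\mathbf w,\qquad \mathcal E=-12\pi\int d^3R\;\mathbf u^{(0)*}\cdot\mathbf w .
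$$

Here $\mathbf u^{(0)}$ is the amplitude of the free Slater determinant, and $\mathcal M\mathbf w$ is the regular amplitude generated by the three sources. We use the standing-wave Green function, so $\mathcal M$ is symmetric. Changing the boundary conditions at large distances adds smooth terms and does not affect the leading logarithm.

With $\mathbf u^{(1)}=\mathcal M\mathbf u^{(0)}$, the fourth-order term is

$$
\mathcal E^{(4)}=-972\pi a_p^4\int d^3R\;\mathbf u^{(1)*}\cdot\mathcal M\mathbf u^{(1)}.\tag{15}
$$

The logarithm comes from the $R^{-3}$ term of the integrand. Five channels contribute, $L^\pi=1^+,2^+,3^+,1^-,3^-$, and so do corrections of first and second order in the collision energy. We evaluate all of them in Appendix C.

Let $e_i=|\mathbf k_j-\mathbf k_k|^2$, and define

$$
S=e_1+e_2+e_3,\qquad P=e_1e_2e_3,\qquad Q=|\mathbf k_1\times\mathbf k_2+\mathbf k_2\times\mathbf k_3+\mathbf k_3\times\mathbf k_1|^2 .
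$$

The result is

$$
\mathcal E_{\log}=\frac{3\pi^2\hbar^2a_p^4}{35M_F\Omega^2}\,W\ln(kr_e),\tag{16}
$$

$$
W=(1761-3340\eta)\,S^2Q+12(495-826\eta)\,Q^2+3(3649\eta-1935)\,SP.\tag{17}
$$

The polynomial $W$ vanishes when two momenta coincide, as the Pauli principle requires. Unlike the shift $\hbar^2D_FQ/(3M_F\Omega^2)$ of Ref. [1], it is nonzero for three distinct collinear momenta.

### B. Energy shift of many fermions

We follow the renormalization argument of Refs. [8,15]. A logarithm of $r_e$ in the many-body energy must be compensated by the running of a contact interaction.

A contact interaction of four identical fermions has degree at least 3 in both the incoming and the outgoing momenta. Its coefficient therefore has length dimension at least $7+6=13$. For more fermions the dimension is higher still.

At dimension 12 the logarithm thus comes entirely from Eq. (16), taken to first order in the ideal gas:

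$$
E_{\log}=\frac16\sum_{\mathbf k_1\mathbf k_2\mathbf k_3}\mathcal E_{\log}\,n_{\mathbf k_1}n_{\mathbf k_2}n_{\mathbf k_3}=\frac{\pi^2\hbar^2}{70M_F}Nn^2a_p^4\,\langle W\rangle\ln(kr_e).\tag{18}
$$

Here $n=N/\Omega$, and $n_{\mathbf k}$ is the Fermi-Dirac distribution. At nonzero temperature, Eq. (18) is the energy shift at fixed entropy. Equivalently, it is the free energy shift at fixed temperature.

Let $\mu_j=\langle|\mathbf k|^{2j}\rangle$. We use Heron's formula $4Q=S^2-2\sum_ie_i^2$ and average over the three independent directions. This gives

$$
\begin{aligned}
\langle S^2Q\rangle&=16\mu_1\mu_3+\tfrac{88}5\mu_2^2+\tfrac{232}3\mu_1^2\mu_2,\\
\langle Q^2\rangle&=\tfrac85\mu_2^2+\tfrac{16}3\mu_1^2\mu_2,\\
\langle SP\rangle&=12\mu_1\mu_3+16\mu_2^2+\tfrac{76}3\mu_1^2\mu_2 .
\end{aligned}
$$

Therefore

$$
\langle W\rangle=4(19481\eta-10371)\mu_1\mu_3+\tfrac85(62818\eta-32739)\mu_2^2+\tfrac{28}3(2229-3625\eta)\mu_1^2\mu_2.\tag{19}
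$$

At zero temperature $\mu_j=3k_F^{2j}/(2j+3)$, so

$$
\langle W\rangle=\frac{128}{1225}(275870\eta-140763)\,k_F^8 .
$$

With $n=k_F^3/6\pi^2$, Eq. (18) becomes Eq. (1), whose coefficient is $0.0952\ldots$. The logarithmic term in the pressure is $14E_{\log}/(3\Omega)$.

In the nondegenerate regime, let $k_T=\sqrt{M_Fk_BT}/\hbar$, with $k_F\ll k_T\ll1/r_e$. Then $\mu_j=(2j+1)!!\,k_T^{2j}$, and

$$
E_{\log}=1944\pi\,(313\sqrt3-162\pi)\,\frac{\hbar^2}{M_F}Nn^2a_p^4k_T^8\ln(k_Tr_e).\tag{20}
$$

## IV. SUMMARY AND DISCUSSION

We have extended the 111 and 21 expansions of three spin-polarized fermions to all orders and counted the three-body parameters at each order. For bounded potentials without two-body bound states, we proved that the expansions describe the actual wave function. For hard cores, or when recombination is possible, the recursion remains formal, as in Ref. [1].

Equations (12) and (13) should be useful for extracting $D_F$ from a numerical wave function. The first term omitted in the 111 expansion of Ref. [1] is smaller than the $D_F$ term by only one power of $1/B$. The first term omitted here is smaller by five powers.

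We also found the leading logarithm in the energy of the gas. Its coefficient depends on the interaction only through $a_p$. It is smaller than the power corrections of relative order up to $k_F^{11}$, which we have not calculated here. The constant accompanying it is not universal, since it contains $D_F'$ and other three-body parameters of the same dimension.

## APPENDIX A: DERIVATION OF THE EXPLICIT EXPANSIONS

**Step 1.** For $l=1$ and $\nu=d-4$, Eq. (8) reduces to

$$
\chi_{1,d}=\frac{B^{6-d}N_\nu(\theta)}{s^3R^3\sin(\nu\pi/2)},\qquad N_\nu=\frac\nu2\sin2\theta\cos\nu\theta-\cos2\theta\sin\nu\theta .
$$

The contribution of $\sum_i\chi_{1,d}$ to $u_1$ is $K(\nu)R^{-d}$, where

$$
K(\nu)=\frac{-\frac{\sqrt3}8\nu(\nu^2-4)\cos\frac{\nu\pi}2+4\sqrt3\,\nu\cos\frac{\nu\pi}6-8\sin\frac{\nu\pi}6}{\sin(\nu\pi/2)}.
$$

The first term in the numerator comes from expanding the $i=1$ term about $\theta=\pi/2$. The others come from $i=2,3$ at $\theta_i=\pi/6$. We need

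$$
K(-1)=2,\qquad K(2)=\tfrac23\omega,\qquad K(5)=-34,\qquad K(7)=38,
$$

$$
K(8+\epsilon)=-\frac{144\eta}{\epsilon}+\frac{52}3-51\eta+O(\epsilon).
$$

We also need the case $d=2l+4$:

$$
\chi_{l,2l+4}=\frac{P_l'(c)}{(sR)^{l+2}}\,\frac{\int_0^\theta\sin^{2l}2\theta'\,d\theta'}{\int_0^{\pi/2}\sin^{2l}2\theta'\,d\theta'} .
$$

**Step 2.** To find the contribution of $i=2,3$ to $u_l$, we Taylor expand in $\mathbf s$ and drop all terms containing $s^2$. With $z=\mathbf s\cdot\mathbf R/R^2$, this amounts to setting

$$
B=R,\quad s_2^2=R^2(1+z),\quad R_2^2=\tfrac14R^2(1-3z),\quad\mathbf s_2\cdot\mathbf R_2=\tfrac12R^2(1-z).
$$

The contribution is $2R^{1-l}/\kappa_l$ times the coefficient of $z^{l-1}$ in the $i=2$ term. Here $\kappa_l=(2l-1)!!/(l-1)!$ is the leading coefficient of $P_l'$. Below we quote the $i=2$ terms at $R=1$.

**Step 3.** From $u_1=1$ we get $\Phi_3=-3a_p\sum_is_i^{-3}$. It contributes $-6a_p2^{1-l}R^{-l-2}$ to $u_l$.

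Since $\mathcal D_1$ annihilates constants and $\mathcal D_lR^{-l-2}=0$, neither $\Phi_0$ nor $\Phi_3$ generates range corrections. Through $d=12$, the term $\Phi_3$ generates only

$$
\Phi_6=18a_p^2\sum_i\chi_{1,6},\qquad\Phi_{10}=\tfrac{4725}2a_pa_f\sum_i\chi_{3,10}.
$$

**Step 4.** The term $\Phi_6$ contributes $12\omega a_p^2R^{-6}$ to $u_1$. The $i=2$ term of $\chi_{1,6}$ is $\frac23Y(z)$, where

$$
(1-2z-3z^2)Y'-(3+9z)Y=-18\eta,\qquad Y(0)=4-3\eta .
$$

The coefficients of $z^2$, $z^4$ and $z^6$ in $Y$ are $48-81\eta$, $540-972\eta$ and $5712-\frac{51759}5\eta$. They give the $a_p^2$ terms of $u_3$, $u_5$ and $u_7$.

The term $\Phi_8=h_8/B^8$ contributes only to $u_1$. Using $\mathcal D_1R^{-6}=\frac{27}2R^{-8}$ in Eq. (7), we get

$$
\Phi_9=-36\omega a_p^3\sum_i\chi_{1,9},\qquad\Phi_{11}=3a_p\xi\sum_i\chi_{1,11}.
$$

**Step 5.** The $i=2$ terms of $\chi_{1,9}$ and $\chi_{3,10}$ are, respectively,

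$$
-\frac{17+45z+27z^2}{(1+z)^{3/2}},
$$

$$
192\,(1+5z+30z^2)\Big[\frac13-\frac{9\eta}{20}-\frac{27\eta}{20}\Big(z-\frac52z^2\Big)\Big]+O(z^3).
$$

The $i=1$ term of $\chi_{3,10}$ contributes $-\frac{432}{35}\eta R^{-12}$ to $u_3$. Together with $K(5)$ and $K(7)$, these give the contributions of $\Phi_9$, $\Phi_{10}$ and $\Phi_{11}$ to Eq. (13).

**Step 6.** The only source for $\Phi_{12}$ is the term $1224\,\omega a_p^3R^{-9}$ of $u_1$. So $p_{1,12}=-3672\,\omega a_p^4$, and we meet a pole of $\chi_{1,d}$. We have

$$
N_8=24\sin^52\theta-20\sin^32\theta,\qquad sR=\frac{B^2\sin2\theta}{\sqrt3},\qquad\sum_i\sin^22\theta_i=\frac32+\frac{9A^2}{2B^4}.
$$

With $g=\partial_\nu N_\nu|_{\nu=8}$, it follows that

$$
\Big[\sum_ib^\epsilon\chi_{1,12+\epsilon}\Big]_{\epsilon^0}=72\eta\,\frac{2B^4-9A^2}{B^{16}}\ln\frac Bb+\frac2\pi\sum_i\frac{g(\theta_i)}{s_i^3R_i^3B^6}.
$$

This completes Eq. (12). The expansion of $K(8+\epsilon)$ completes Eq. (13).

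## APPENDIX B: VALIDITY OF THE EXPANSIONS

We set $r_e=1$ and $\boldsymbol\rho=(\mathbf s,2\mathbf R/\sqrt3)$, so that $H=-\nabla^2+\mathcal V$ in six dimensions. The potential $\mathcal V$ is supported in the three tubes $s_i\le1$.

The hypothesis on $V$ implies that, for some $c_0\in(0,1]$,

$$
\int\big(|\nabla f|^2+V|f|^2\big)\,d^3s\ge c_0\int|\nabla f|^2\,d^3s\qquad\text{for odd }f.\tag{B1}
$$

Indeed, the potential term is compact relative to $\int|\nabla f|^2$. If Eq. (B1) failed, there would be either a negative-energy state or a decaying zero-energy solution. The latter is odd, so it decays at least as $s^{-2}$ and is a bound state. The absence of such solutions also makes $\phi_l$ and $\alpha_l$ analytic at $k^2=0$.

**Step 1. Approximate solutions.** Choose the $h_d$ arbitrarily. Truncate Eq. (5) at $d=J$ and Eq. (6) at order $R^{-J}$. Use the first where all $s_i\ge2\sqrt B$, and the second where some $s_i\le\sqrt B$. Join them with smooth symmetric cutoffs, cut off at small $B$, and multiply by $A_M$. Call the result $\Psi_J$.

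In the outer region $H\Psi_J=0$. In the inner region the only error comes from $\nabla_{\mathbf R}^2$ acting on the last two orders, and the coefficient of $R^{-q}$ grows at most as $s^q$.

In the joining region, Eq. (7) ensures that both series consist of the same terms $s^{q-d}R^{-q}$, with $q,d\ge0$, up to logarithms. Such a term has size $B^{-(q+d)/2}$. A term missing from either truncation has $q>J$ or $d>J$. Hence

$$
H\Psi_J=O(\rho^{2-J/2}).\tag{B2}
$$

The same counting shows that $\Psi_J-A_M=O(\rho)$, and that increasing $J$ changes $\Psi_J$ by $O(\rho^{2-J/2})$. Changing one $h_d$ changes $\Psi_J$ by the corresponding harmonic function of degree $2-d$, plus $O(\rho^{1-d})$.

**Step 2. Decay in the mean.** Suppose that $f=\Psi-\Psi_J=O(\rho^{-a})$ with $a>-2$, as is true initially. Take $J$ large, and choose a noninteger $\beta$ with $a+\frac34<\beta<a+1$. Let $[f]_r$ denote the root mean square of $f$ on $r<\rho<2r$.

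Using radial cutoffs, split $-\nabla^2f=Hf-\mathcal Vf$ into antisymmetric pieces $g_j$ supported at $\rho\sim2^j$, with $j\ge0$ and with $g_0$ including the origin. The tubes have volume $O(2^{3j})$ in the $j$th shell, so $\int|g_j|\lesssim2^{j(3-a)}$.

Let $G=1/(4\pi^3\rho^4)$. Let $f_j$ be $G*g_j$ minus those terms of its multipole expansion that decay more slowly than $\rho^{-\beta}$. For some $\delta>0$,

$$
[f_j]_r\lesssim2^{-j(a+1)}\,(2^j/r)^{\beta\pm\delta},
$$

with the upper sign for $2^j<r$ and the lower sign otherwise. There are three cases.

- For $2^j\ll r$, this is the multipole remainder estimate.
- For $2^j\sim r$, it follows from $|G*g_j|\lesssim r^{-a}/(1+\min_is_i)$.
- For $2^j\gg r$, the subtracted terms obey the bound by construction. So does $G*g_j$, because antisymmetry makes it vanish to second order at the origin.

Summing gives $[\sum_jf_j]_r\lesssim r^{-\beta}$.

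The difference $f-\sum_jf_j$ is harmonic at $\rho>0$, antisymmetric, and $o(\rho^2)$. It is therefore a series of decaying multipoles of the form (3). At most one of their decay exponents lies in $[a,\beta)$, and none is smaller than $a$. We absorb that multipole into the corresponding $h_d$. By Step 1, the new $f$ satisfies $[f]_r\lesssim r^{-\beta}$.

**Step 3. Pointwise decay.** At distances of order $r$ from the tubes, the mean value property and Eq. (B2) give $|f|\lesssim r^{-\beta}$.

Near a tube, take a cylinder $s<\varepsilon'r$, $|\mathbf R-\mathbf R_0|<\varepsilon'r$ that meets no other tube. Subtract from $f$ the solution of the Dirichlet problem with source $Hf$, among functions odd in $\mathbf s$. This solution exists by Eq. (B1). By the Poincaré inequality and interior elliptic estimates, it is bounded in the interior by a fixed power of $r$ times $\sup|Hf|$. It is thus negligible for large $J$.

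The remainder $\tilde f$ is odd in $\mathbf s$ and satisfies $H\tilde f=0$. So do its $\mathbf R$ derivatives. For a cutoff $\varphi$ even in $\mathbf s$, testing the equation with $\varphi^2\tilde f$ and using Eq. (B1) gives

$$
c_0\int|\nabla(\varphi\tilde f)|^2\le\int|\nabla\varphi|^2|\tilde f|^2 .
$$

We apply this successively to the $\mathbf R$ derivatives and use Hardy's inequality in $\mathbf s$. On a smaller cylinder we obtain

$$
\|s^{-1}\partial_{\mathbf R}^m\tilde f\|_2\lesssim r^{2-m-\beta},\qquad m=0,1,2.
$$

Sobolev's inequality in $\mathbf R$ then gives

$$
\sup_{\mathbf R}\int s^{-2}|\tilde f|^2\,d^3s\lesssim r^{1-2\beta}.
$$

For $s\le4$ we use the local elliptic estimate on unit balls. For $s>4$ we use the mean value property on balls of radius $s/2$. Both give $|\tilde f|\lesssim r^{1/2-\beta}$.

Thus $a$ can be replaced by $\beta-\frac12>a+\frac14$. Iterating makes $a$ arbitrarily large, which proves the remainder bounds. The $h_d$ are unique, because the first difference between two choices would violate these bounds.

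**Step 4. Existence and uniqueness.** If $\mathcal V\ge0$, the Green function $G_H$ of $H$ lies between $0$ and $G$. For large $J$, the function $\Psi_J-G_H(H\Psi_J)$ is then a solution of the required form. By the expansions just proved, the difference of two such solutions tends to zero at infinity. It vanishes by the maximum principle.

## APPENDIX C: CALCULATION OF THE LOGARITHMIC ENERGY SHIFT

**Step 1. The first-order amplitude.** Let

$$
\mathbf q_i=\tfrac12(\mathbf k_j-\mathbf k_k),\qquad\mathbf p_i=\tfrac16(2\mathbf k_i-\mathbf k_j-\mathbf k_k),\qquad\mathcal N=\frac{2\mathrm i}{\sqrt6\,\Omega}.
$$

The free relative wave function is $\mathcal N\sum_i\sin(\mathbf q_i\cdot\mathbf s)\,e^{2\mathrm i\mathbf p_i\cdot\mathbf R}$. The pair wave with singular amplitude $\mathbf u^{(0)}$ is

$$
\mathcal N\sum_i\frac{\mathbf q_i\cdot\mathbf s}{s^3}\,C(q_is)\,e^{2\mathrm i\mathbf p_i\cdot\mathbf R},\qquad C(z)=\cos z+z\sin z .
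$$

It has no regular part at its own pair. We differentiate the other two pair waves at $s=0$. With $\mathbf n=\hat{\mathbf R}$ and $z=q_iR$, this gives

$$
\mathbf u^{(1)}=-\frac{\mathcal N}{R^3}\sum_ie^{-\mathrm i\mathbf p_i\cdot\mathbf R}\Big[C\mathbf q_i+(z^2\cos z-3C)(\mathbf q_i\cdot\mathbf n)\mathbf n+3\mathrm iC(\mathbf q_i\cdot\mathbf R)\mathbf p_i\Big].\tag{C1}
$$

We write $\mathbf u^{(1)}=\mathcal N\sum_{m\ge-2}R^m\mathbf U_m(\mathbf n)$. At short distances,

$$
\mathcal M\big[R^m\mathbf U\big]=\sum_jE^jR^{m-3+2j}M_j\mathbf U,
$$

where $E$ is the energy of the relative motion. The terms we need come from pieces of the wave function with degrees from $-4$ to $0$. No antisymmetric harmonic function has such a degree, so these pieces are fixed by their pair singularities.

Equation (15) now gives

$$
\mathcal E_{\log}=648\pi a_p^4\,\Omega^{-2}\,\mathcal L\,\ln(kr_e),\tag{C2}
$$

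$$
\begin{aligned}
\mathcal L={}&2\langle\mathbf U_2,M_0\mathbf U_{-2}\rangle+2\langle\mathbf U_1,M_0\mathbf U_{-1}\rangle+\langle\mathbf U_0,M_0\mathbf U_0\rangle\\
&+2E\langle\mathbf U_0,M_1\mathbf U_{-2}\rangle+E\langle\mathbf U_{-1},M_1\mathbf U_{-1}\rangle+E^2\langle\mathbf U_{-2},M_2\mathbf U_{-2}\rangle .
\end{aligned}\tag{C3}
$$

The brackets denote the scalar product on the unit sphere. The factors of 2 follow from the symmetry of $\mathcal M$.

**Step 2. The operators $M_j$.** Let $y=2R/\sqrt3$ and $t=s/y=\cot\theta$. Let $\mathbf U$ have Cartesian components that are spherical harmonics of degree $\lambda$. The function $\mathbf h=y^mH(t)\mathbf U$ satisfies $(\partial_s^2+\nabla_{\mathbf y}^2)\mathbf h=0$ if

$$
(1+t^2)H''-2mtH'+[m(m+1)-\lambda(\lambda+1)]H=0 .
$$

The solutions regular at $y=0$, with $H(0)=1$, are as follows.

| $m,\lambda$ | $\frac\pi2H$ |
|---|---|
| $-2,1$ | $\theta-t/(1+t^2)$ |
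| $-1,0$ | $\theta$ |
| $-1,2$ | $(1+3t^2)\theta-3t$ |
| $-1,4$ | $(1+10t^2+\frac{35}3t^4)\theta-\frac{55}9t-\frac{35}3t^3$ |
| $0,1$ | $(1+t^2)\theta-t$ |
| $0,3$ | $(1+6t^2+5t^4)\theta-\frac{13}3t-5t^3$ |

Direct substitution shows that the pair wave with singular amplitude $y^m\mathbf U$ is

$$
\hat{\mathbf s}\cdot\Big[\frac{\mathbf h-s\,\partial_s\mathbf h}{s^2}+\frac E2\mathbf h+\frac{E^2s}8\int_s^\infty\mathbf h\,ds'+\cdots\Big].
$$

The coefficient of $E^j$ is $y^\gamma G_j(t)\,\hat{\mathbf s}\cdot\mathbf U$, with $\gamma=m-2+2j$. Here $G_0=(H-tH')/t^2$ and $G_1=H/2$. We need $G_2$ only for $m=-2$, where $G_2=t(1-t\theta)/(4\pi)$.

For the other pairs, set $y=1$ and resolve $\mathbf s$ along and across $\mathbf n$. To first order,

$$
\hat{\mathbf s}_3=\mathbf n-\mathbf s_\perp/\sqrt3,\qquad\hat{\mathbf R}_3=-\mathbf n-\sqrt3\,\mathbf s_\perp,\qquad\theta_3=\pi/6+s_\parallel .
$$

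Pairs 2 and 3 contribute equally. Hence

$$
M_j\mathbf U=X_1\mathbf U+X_2(\mathbf n\cdot\mathbf U)\mathbf n+X_3\big[3\nabla_{\mathbf n}(\mathbf n\cdot\mathbf U)-4\mathbf U_\perp\big].\tag{C4}
$$

With $b_j=(\sqrt3/2)^{3-2j}$, the number $X_1$ is $b_j$ times the coefficient of $t$ in $G_j$, and

$$
(X_2,X_3)=(-1)^\lambda\,2^{1-\gamma}\,b_j\,\big(\sqrt3\gamma G_j-4G_j',\;G_j/\sqrt3\big)\Big|_{t=\sqrt3}.
$$

| $m,\lambda,j$ | $X_1$ | $X_2$ | $X_3$ |
|---|---|---|---|
| $-2,1,0$ | $-2\eta$ | not needed | $\eta-\frac43$ |
| $-2,1,1$ | $-\eta$ | not needed | $\eta-\frac23$ |
| $-2,1,2$ | $\frac16\eta$ | not needed | $\frac16-\frac13\eta$ |
| $0,1,0$ | $\eta$ | $8\eta-\frac{20}3$ | $\frac23-2\eta$ |
| $0,3,0$ | $16\eta$ | $1208\eta-\frac{2000}3$ | $\frac{152}3-92\eta$ |
| $-1,0,0$ | $-\frac12\eta$ | $5\eta-\frac23$ | $\eta+\frac23$ |
| $-1,2,0$ | $4\eta$ | $\frac{160}3-94\eta$ | $10\eta-\frac{16}3$ |
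| $-1,4,0$ | $32\eta$ | $\frac{11248}3-6800\eta$ | $416\eta-\frac{688}3$ |
| $-1,0,1$ | $-\frac12\eta$ | $2\eta-1$ | $\frac13$ |
| $-1,2,1$ | $-2\eta$ | $62\eta-34$ | $\frac{10}3-6\eta$ |
| $-1,4,1$ | $-\frac{32}9\eta$ | $\frac{12668}9\eta-776$ | $\frac{136}3-\frac{740}9\eta$ |

Let $F$ be a spherical harmonic of degree $L$. A toroidal field $\mathbf n\times\nabla_{\mathbf n}F$ has $\lambda=L$, and $M_j$ multiplies it by $X_1-4X_3$.

We write the remaining fields as

$$
F\,(f,g)\equiv fF\mathbf n+g\nabla_{\mathbf n}F .
$$

Their scalar products contain the factor $(f,g)\cdot(f',g')=ff'+L(L+1)gg'$. The pairs $(L,1)$ and $(-L-1,1)$ have $\lambda=L-1$ and $\lambda=L+1$, respectively. On either of them,

$$
M_j(f,g)=\big((X_1+X_2)f,\;X_1g+X_3(3f-4g)\big).\tag{C5}
$$

**Step 3. The sums over pairs.** Define

$$
\mathbf Z=\mathbf q_1+\mathrm i\sqrt3\,\mathbf p_1,\qquad\zeta=\mathbf Z\cdot\mathbf Z,\qquad\sigma=|\zeta|^2 .
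$$

A cyclic permutation multiplies $\mathbf Z$ by $e^{2\pi\mathrm i/3}$. So $\sum_i$ keeps only those monomials whose degrees in $\mathbf Z$ and $\bar{\mathbf Z}$ differ by a multiple of 3. The invariants are

$$
E=\mathbf Z\cdot\bar{\mathbf Z}=\frac S6,\qquad\Delta\equiv E^2-\sigma=\frac Q3,\qquad\Lambda\equiv E^3+3E\Delta+\operatorname{Re}\zeta^3=\frac P2 .
$$

Consider the term of order $R^d$ in $\mathbf v=\mathbf q\,e^{-\mathrm i\mathbf p\cdot\mathbf R}$. Its components of angular momentum $L$ are

$$
f=(\mathbf n\cdot\mathbf v)_L,\qquad g=\frac{(d+2)f-(R\,\nabla\cdot\mathbf v)_L}{L(L+1)} .
$$

Apart from the factor $\mathcal NR^{-3}$, Eq. (C1) multiplies the toroidal part of $\mathbf v$ by $-4C$, where $C=1+z^2/2-z^4/8+\cdots$. It maps the other part as

$$
(f,g)\mapsto\Big(\big[2+3d+\tfrac{3d}2z^2+\tfrac{2-3d}8z^4+\cdots\big]f,\;C\,(3f-4g)\Big).\tag{C6}
$$

Below, $[d,r]$ denotes $\sum_iq_i^{2r}(f,g)$ for the order-$R^d$ term.

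**Step 4. Even parity.** For $1^+$ the field is toroidal. It equals

$$
2\mathrm i\,\frac{\mathbf n\times(\mathbf q\times\mathbf p)}{R^2}\sum_iC(q_iR)\frac{3j_1(p_iR)}{p_iR}
=6\mathrm i\,\mathbf n\times(\mathbf q\times\mathbf p)\Big[\frac1{R^2}+\frac{7E}{30}-\frac{89E^2+34\sigma}{2520}R^2+\cdots\Big].
$$

The prefactor on the right has squared norm $8\pi\Delta$. Thus

$$
\mathcal L_{1^+}=8\pi\Delta\Big[-\frac{89E^2+34\sigma}{1260}\Big(\frac{16}3-6\eta\Big)+\frac{49E^2}{900}\Big(9\eta-\frac83\Big)+\frac{7E^2}{15}\Big(\frac83-5\eta\Big)+E^2\Big(\frac{3\eta}2-\frac23\Big)\Big].
$$

For $3^+$ only $\mathbf U_0$ contributes, and it is toroidal. Its radial curl is the $L=3$ part of $\mathrm i|\mathbf Z\cdot\mathbf n|^2\,\mathbf n\cdot(\mathbf q\times\mathbf p)$. Dividing the squared norm of this curl by $L(L+1)=12$ gives the squared norm of the field. Therefore

$$
\mathcal L_{3^+}=\frac{\pi\Delta(3E^2+5\sigma)}{18900}\Big(384\eta-\frac{608}3\Big).
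$$

For $2^+$, let $F_2=-\mathrm i\frac{\sqrt3}8\operatorname{Im}[\bar\zeta(\mathbf Z\cdot\mathbf n)^2]$, for which $\int|F_2|^2=\pi\sigma\Delta/80$. We find

$$
[1,1]=F_2(1,\tfrac12),\qquad[3,0]=F_2(0,\tfrac1{36}),\qquad\mathbf U_0=\tfrac1{18}F_2\,(27,7).
$$

Equation (C5) gives $(27,7)\cdot M_0(27,7)=16(8055\eta-4462)$. Hence

$$
\mathcal L_{2^+}=\frac{\pi\sigma\Delta}{1620}(8055\eta-4462).
$$

**Step 5. Odd parity.** For $1^-$, let $F_1=\operatorname{Re}(\zeta\,\mathbf Z\cdot\mathbf n)$ and $F_1'=\operatorname{Re}(\zeta^2\,\bar{\mathbf Z}\cdot\mathbf n)$. Then

$$
\begin{aligned}
&[0,1]=\tfrac34F_1(1,1),\qquad[2,0]=\tfrac1{40}F_1(3,1),\qquad[0,2]=\tfrac3{16}(4EF_1+F_1')(1,1),\\
&[2,1]=\frac{EF_1(4,-2)+F_1'(-1,3)}{160},\qquad[4,0]=\frac{EF_1(-12,-8)+F_1'(-3,5)}{13440}.
\end{aligned}
$$

Equations (C6) and (C5) give

$$
\mathbf U_{-1}=\frac{F_1(12,-5)}{20},\qquad\mathbf U_1=\frac{EF_1(420,262)+F_1'(42,-43)}{1680},
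$$

$$
\begin{aligned}
M_0(12,-5)&=\big(604-1017\eta,\;543\eta-\tfrac{908}3\big),\\
M_1(12,-5)&=\big(681\eta-386,\;\tfrac{566}3-329\eta\big).
\end{aligned}
$$

The angular integrals are

$$
\int F_1^2=\tfrac{2\pi}3(\Lambda-4E\Delta),\qquad\int F_1F_1'=\tfrac{2\pi}3(E\Lambda-5E^2\Delta+\Delta^2).
$$

For $3^-$, let $F_3$ and $F_3'$ be the $L=3$ parts of $\operatorname{Re}(\mathbf Z\cdot\mathbf n)^3$ and $\operatorname{Re}[\zeta(\mathbf Z\cdot\mathbf n)^2\,\bar{\mathbf Z}\cdot\mathbf n]$. Then

$$
[2,0]=\frac{F_3(3,1)}{24},\qquad[2,1]=\frac{(2EF_3-F_3')(3,1)}{96},\qquad[4,0]=-\frac{EF_3(2,1)+F_3'(3,0)}{1728}.
$$

These give

$$
\mathbf U_{-1}=\frac{F_3(24,5)}{24},\qquad\mathbf U_1=\frac{EF_3(148,44)-F_3'(102,27)}{864},
$$

$$
\begin{aligned}
M_0(24,5)&=\big(20288-36504\eta,\;8856\eta-\tfrac{14656}3\big),\\
M_1(24,5)&=\big(8352\eta-4632,\;\tfrac{3112}3-1888\eta\big).
\end{aligned}
$$

The angular integrals are

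$$
\int F_3^2=\tfrac{4\pi}{175}(2\Lambda-3E\Delta),\qquad\int F_3F_3'=\tfrac{4\pi}{175}(2E\Lambda-7E^2\Delta-\Delta^2).
$$

**Step 6. The total.** The fields $\mathbf U_{-2}$, $\mathbf U_{-1}$ and $\mathbf U_0$ contain no other channels, so Eq. (C3) is now complete. The contributions to $56700\,\mathcal L/\pi$ are as follows.

| $L^\pi$ | coefficient of $E^2\Delta$ | coefficient of $\Delta^2$ | coefficient of $E\Lambda$ |
|---|---|---|---|
| $1^+$ | $109944\eta-39936$ | $65280-73440\eta$ | $0$ |
| $2^+$ | $281925\eta-156170$ | $156170-281925\eta$ | $0$ |
| $3^+$ | $9216\eta-4864$ | $3040-5760\eta$ | $0$ |
| $1^-$ | $1030092-2043279\eta$ | $115644-201177\eta$ | $561114\eta-286434$ |
| $3^-$ | $597288-1063206\eta$ | $60816-106758\eta$ | $424116\eta-236016$ |

Their sum is

$$
\mathcal L=\frac\pi{210}\Big[3(1761-3340\eta)E^2\Delta+3(495-826\eta)\Delta^2+(3649\eta-1935)E\Lambda\Big].
$$

Substituting this into Eq. (C2) gives Eqs. (16) and (17).

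**Step 7. Checks.** First, the two off-diagonal elements of $M_j$ between $(L,1)$ and $(-L-1,1)$ come from different rows of the table of $X_1,X_2,X_3$. They agree in every case. For $L=2$ both equal $48-72\eta$. For $L=1$ they equal $-12\eta$ at $j=0$ and $\frac43-4\eta$ at $j=1$. For $L=3$ they equal $1728\eta-960$ and $608-1104\eta$.

Second, apply Eq. (15) between the zero-energy states $A_z$ and $A_z(2B^4-9A^2)$. Their amplitudes $\mathbf u^{(1)}$ are $2R^{-3}\,\mathbf R\times\hat{\mathbf z}$ and $-68R\,\mathbf R\times\hat{\mathbf z}$. The result is $235008\pi^2\omega a_p^4$ per unit of $\ln R$. By Gauss's theorem, the $h_{12}$ term contributes $2D_F'$ to the same matrix element. This reproduces Eq. (14).

Third, for bosons with scattering length $a$ the same method gives

$$
\mathcal E^{(4)}=-12\pi a^4\int d^3R\;u^{(1)}\mathcal Mu^{(1)},\qquad u^{(1)}=\frac2{\Omega R},\qquad\mathcal MR^{-1}=\Big(\frac43-\eta\Big)R^{-2}.
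$$

The logarithmic term is $64\pi(4\pi-3\sqrt3)a^4\,\Omega^{-2}\ln(kr_e)$, which is the known result [6,16].
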